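# Monochromatic Hamiltonian tight Berge cycles: a proof of the Dorbec–Gravier–Sárközy conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorbec, Gravier and Sárközy conjectured in 2008 that, if $r\ge c+t-1$ and $n$ is large, every $c$-colouring of the complete $r$-uniform hypergraph on $n$ vertices contains a monochromatic Hamiltonian $t$-tight Berge cycle. We prove the conjecture for all parameters. The bound on $r$ is best possible. The main tool is a multicolour, dual form of Pfenninger's argument for finding a large fractional matching in a single monochromatic tight component.

## 1. Introduction

Let $2\le t\le r$. A *Hamiltonian $t$-tight Berge cycle* in an $r$-uniform hypergraph consists of a cyclic ordering $v_1,\dots,v_n$ of all the vertices and distinct edges $e_1,\dots,e_n$ with $e_i\supseteq\{v_i,\dots,v_{i+t-1}\}$. For $t=2$ this is a Berge cycle, and for $t=r$ it is a tight cycle. We prove the following conjecture of Dorbec, Gravier and Sárközy [3].

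**Theorem 1.** *Let $c,t\ge2$ and $r\ge c+t-1$. If $n$ is sufficiently large, then every $c$-colouring of the edges of $K_n^{(r)}$ contains a monochromatic Hamiltonian $t$-tight Berge cycle.*

The bound on $r$ cannot be lowered [3]. For example, fix vertices $u_1,\dots,u_{c-1}$. Give an edge $e$ the least colour $i$ with $u_i\notin e$, or colour $c$ if there is no such $i$. Colour $i<c$ misses $u_i$. If $r\le c+t-2$, then every $t$-subset of an edge of colour $c$ contains some $u_i$, so colour $c$ has no long cycle.

**Previous results.**

- For general parameters, Dorbec, Gravier and Sárközy [3] proved the conclusion when $r\ge ct+1$. Maherani and Omidi [12] improved this to $r\ge c(t-1)+2$.
- The case $t=2$ was conjectured by Gyárfás, Lehel, Sárközy and Schelp [5]. It was proved asymptotically by Gyárfás, Sárközy and Szemerédi [7], and in full by Omidi [13].
- Gyárfás, Sárközy and Szemerédi [6] proved the case $(c,t,r)=(2,3,4)$.
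- Bustamante, Corsten and Frankl [1] proved an analogue for paths in countably infinite hypergraphs.

To our knowledge, the conjecture was open for every pair $(c,t)$ with $t\ge3$ other than $(2,3)$.

We prove a stronger statement. Call a $t$-graph *$\Delta$-Hamiltonian* if, for every partition of its edges into classes of size at most $\Delta$, it has a tight Hamilton cycle using at most one edge from each class. A *clique* is a vertex set all of whose $t$-subsets are edges.

**Theorem 2.** *Let $c,t\ge2$ and $\Delta\ge1$, and let $n$ be sufficiently large. Let $G_1,\dots,G_c$ be $t$-graphs on an $n$-set $V$ such that*

$$\text{every set of at most }t+c-1\text{ vertices is a clique in some }G_j. \tag{$\star$}$$

*Then some $G_j$ is $\Delta$-Hamiltonian.*

To deduce Theorem 1, let $G_j$ consist of the $t$-sets contained in an edge of colour $j$. Then $(\star)$ holds. Assign to each $S\in G_j$ one such edge, and put sets assigned the same edge in the same class. Now apply Theorem 2 with $\Delta=\binom rt$.

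**Method.** Łuczak's method [11] reduces problems on long cycles to problems on connected matchings. Pfenninger [14] determined the asymptotic two-colour Ramsey number of the tight cycle $C^{(k)}_{kn}$ using the following idea. If a fractional matching in a red tight component cannot be enlarged, then a Hex-like lemma on closed walks from [10] forces the blue edges obstructing it into a single blue component.

We express "cannot be enlarged" by a fractional cover, and replace the lemma on closed walks by a Sperner-type lemma in arbitrary dimension (Section 3). This shows that, if every tight component has a small cover, then the $G_j$ have one specific structure (Section 4). Sections 5–8 turn this dichotomy into a Hamilton cycle. They use the absorbing method of Rödl, Ruciński and Szemerédi [15] and a sampling argument in the spirit of Lang [9].

## 2. Preliminaries

From now on $c,t,\Delta$ are fixed, all constants may depend on them, and $G_1,\dots,G_c$ satisfy $(\star)$. We call the indices $j$ *colours*. We write $S+v$ and $S-v$ for adding and removing a vertex. For a weight function $y$ and a set or tuple $S$, we write $y(S)=\sum_{v\in S}y(v)$.

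A *window* of a sequence consists of $t$ consecutive terms. A *path* is a sequence of at least $t$ distinct vertices whose windows are edges. Its *ends* are its initial and final $t$-tuples.

### Standard tools

A *mixture* of $h$-tuples $\mathbf x^1,\dots,\mathbf x^L$ is an $h$-tuple whose $s$-th entry, for each $s$, is the $s$-th entry of some $\mathbf x^i$. Any $h$ consecutive terms of the concatenation $\mathbf x^1\cdots\mathbf x^L$ form a mixture, up to order. Applying Jensen's inequality once in each coordinate gives the following.

**Box inequality.** If $D\subseteq U_1\times\dots\times U_h$ has density $p$, then $L$ independent uniform tuples have all their mixtures in $D$ with probability at least $p^{L^h}$.

**McDiarmid's inequality.** Suppose a function of independent variables changes by at most $c_i$ when the $i$-th variable changes. Then it deviates from its mean by at least $x$ with probability at most $2\exp(-2x^2/\sum c_i^2)$.

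For $D\subseteq V^h$, call $(V_1,\dots,V_h)$ *$\kappa$-regular* if the densities of $D$ in $\prod V_i$ and $\prod V_i'$ differ by at most $\kappa$ whenever $V_i'\subseteq V_i$ and $|V_i'|\ge\kappa|V_i|$ for all $i$.

**Weak regularity lemma** (see [2]; the usual energy-increment proof applies unchanged to several ordered relations). For every $\kappa>0$ there is $K$ with the following property. Given $t+1$ relations of arity at most $t$ on a large $n$-set, there are $k$ disjoint clusters of equal size, with $1/\kappa\le k\le K$, covering all but $\kappa n$ vertices. For each relation, of arity $h$ say, all but $\kappa k^h$ of the $h$-tuples of distinct clusters are $\kappa$-regular.

### Full sets and critical sets

A $(t-1)$-set $P$ is *$j$-full* if $P+v\in G_j$ for every $v\in V\setminus P$. For a $t$-set $S$, put
$$B_j(S)=\{v\in V\setminus S:\ S+v\text{ is not a clique in }G_j\}.$$
Call $S$ *critical* if $B_j(S)\neq\emptyset$ for all $j$. These notions always refer to the whole of $V$.

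**Lemma 3.** *(a) Every $(t-1)$-set is $j$-full for some $j$.*

*(b) If $S$ is critical, then $S\in G_j$ for every $j$, and the sets $B_j(S)$ are pairwise disjoint.*

*Proof.* If $P$ is full in no colour, add to it, for each $j$, a vertex $v$ with $P+v\notin G_j$. If $S$ is critical and $S\notin G_j$, add to $S$ a vertex of each $B_i(S)$ with $i\ne j$. If $S$ is critical and $v\in B_i(S)\cap B_j(S)$ with $i\ne j$, add $v$ and a vertex from each of the other $c-2$ sets. In each case we obtain at most $t+c-1$ vertices that form a clique in no colour, contradicting $(\star)$. ∎

### The extremal structure

A *profile* is an integer vector $a=(a_1,\dots,a_c)$ with $0\le a_i<t$ and $\sum a_i=t$. Given disjoint sets $A_1,\dots,A_c$, the *type* of a set $S\subseteq\bigcup A_i$ is the vector $(|S\cap A_i|)_i$.

Consider a pair $(S,v)$ in which $S$ has type $a$ and $v\in A_i\setminus S$ for some $i$. Call the pair *good* if

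- $S$ is critical,
- $S-s$ is $l$-full for every $l$ and every $s\in S\cap A_l$, and
- $v\in B_i(S)$.

Otherwise call it *bad*. The system $(G_j)$ is *$\xi$-extremal* if there are a profile $a$ and disjoint sets $A_i$ with $|A_i|\ge(a_i/t-\xi)n$ for which there are at most $\xi n^{t+1}$ bad pairs. The model example has $|A_j|=a_jn/t$ and $G_j=\{S:|S\cap A_j|\le a_j\}$.

## 3. A flag lemma

The next lemma is a relative of the vector-labelled Sperner theorems in [4, 8].

**Lemma 4.** *Give each nonempty face $F$ of a polytope $Q$, including $Q$ itself, a label $\lambda(F)$. Attach a linear function $y_\lambda$ to each label. Then there are faces $F_0\subset\dots\subset F_d$, with $\dim F_i=i$ and pairwise distinct labels, such that some convex combination of $y_{\lambda(F_0)},\dots,y_{\lambda(F_d)}$ attains its minimum over $Q$ at every point of $F_d$.*

*Proof.* We may assume that $Q$ is full-dimensional in $\mathbb R^D$, and we identify linear functions with vectors. Let $w:Q\to\mathbb R^D$ send the barycentre of each face $F$ to $y_{\lambda(F)}$ and be affine on each simplex of the barycentric subdivision. Let $\pi$ be the nearest-point projection onto $Q$.

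Fix $u\in\mathbb R^D$. By Brouwer's theorem, the map $x\mapsto\pi(x-w(x)-u)$ has a fixed point $x$. This point minimises the linear function $w(x)+u$ over $Q$. Let $F$ be the face containing $x$ in its relative interior, and let $d=\dim F$. Then $w(x)+u$ is minimised on all of $F$, so it lies in the $(D-d)$-dimensional space $F^\perp$ orthogonal to $F$.

The point $x$ lies in the simplex of some flag $F_0\subset\dots\subset F_d=F$. Thus $w(x)$ is a convex combination of the $y_{\lambda(F_i)}$, and
$$u\in F^\perp-\operatorname{aff}\{y_{\lambda(F_0)},\dots,y_{\lambda(F_d)}\}.$$
If two labels on the flag coincide, the right-hand side is an affine subspace of dimension at most $D-1$. There are finitely many such subspaces. Let $u\to0$ outside their union, and pass to a subsequence along which the flag is constant and the coefficients converge. The limit is the required combination. ∎

**Remark.** Lemma 4 recovers, for complete hypergraphs, the matching statement behind the Ramsey theorem of [14]. Two-colour the $k$-subsets of an $N$-set, and suppose every monochromatic tight component $T$ has a fractional cover $y_T$ of total weight less than $N/(k+1)$. Let $Q$ be the convex hull of the indicator vectors of the $(k+1)$-sets.

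Each face of dimension at most two can be labelled by a component that has an edge inside each $(k+1)$-set of the face. The only nontrivial case uses the fact that two of the $k$-sets $I+x$, $I+x'$, $I+x''$ have the same colour. Label the other faces arbitrarily.

A $(k+1)$-set contains edges of at most two components, so the flag of Lemma 4 has $d\le1$. The convex combination is then at least $1$ at $F_0$ and less than $1$ at the centre of $Q$, a contradiction. By duality, some component has a fractional matching of weight at least $N/(k+1)$.

## 4. Small covers force the extremal structure

Let $X\subseteq V$. Call two $t$-sets *adjacent* if they share $t-1$ vertices. A *component of colour $j$ on $X$* is a connected component of the edges of $G_j[X]$ under adjacency. Components of different colours are regarded as distinct.

A *cover* of such a component $T$ is a function $y:X\to[0,1]$ such that

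- $y(S)\ge1$ for every $S\in T$, and
- $y(P)\ge1$ for every $j$-full set $P$ contained in an edge of $T$.

Every cover satisfies
$$S\in T,\quad y(S)<\tfrac t{t-1}\quad\Longrightarrow\quad B_j(S)\ne\emptyset. \tag{1}$$
Indeed, deleting a heaviest vertex of $S$ leaves a set of weight less than $1$, which cannot be $j$-full.

**Proposition 5.** *For every $\xi>0$ there is $\varepsilon>0$ with the following property. Let $X\subseteq V$ with $m=|X|\ge1/\varepsilon$. Suppose every component $T$ on $X$ has a cover $y_T$ with $y_T(X)\le(1+\varepsilon)m/t$. Then there are a critical set $S\subseteq X$ and a profile $a$ such that, with $A_i=B_i(S)$, we have $|A_i\cap X|\ge(a_i/t-\xi)m$ for all $i$, and at most $\xi m^{t+1}$ bad pairs lie within $X$.*

*Proof.* Take $\eta>0$ sufficiently small and put $\varepsilon=(1+1/\eta)^{-c}\le\eta$. Implicit constants in this proof depend only on $c$ and $t$.

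**Step 1. Some $t$-set $S\subseteq X$ has $y_T(S)<1+\eta$ for every component $T$ containing it.**

Suppose not. Let $Q=\{x\in[0,1]^X:\sum x_v=t\}$. We call its extreme points *corners* and identify them with the $t$-subsets of $X$. The corners of a face of dimension $d\ge1$ are the $t$-sets $S$ with $I\subseteq S\subseteq U$, for some $I,U$ satisfying $|I|\le t-1$ and $|U|=|I|+d+1$.

Say that $T$ is *active* on a face if it contains all corners of the face and $y_T(S)\ge1+\eta$ for at least one such corner $S$. Label each face by an active component if there is one. Otherwise label it $*$, and set $y_*=0$. By assumption, no corner is labelled $*$.

*Claim. Let $F_0\subset\dots\subset F_d$ be faces with $\dim F_i=i$ and $d\ge1$. If $F_0,\dots,F_{d-1}$ are labelled by distinct components $T_0,\dots,T_{d-1}$, then $F_d$ is not labelled $*$.*

The $T_i$ all contain the corner $F_0$, so they have $d$ distinct colours. Suppose $F_d$ is labelled $*$. Any component $T$ containing all corners of $F_d$ then has $y_T<1+\eta$ at all of them. Hence $T$ is none of the $T_i$. Since it contains $F_0$, its colour differs from all of theirs.

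Let $I,U$ describe $F_d$, and let $J$ be the set of colours in which $U$ is a clique. For $j\in J$, all $t$-subsets of $U$ lie in one component of colour $j$. Thus $|J|\le c-d$, and by (1) we can choose $v_j\in B_j(F_0)$ for each $j\in J$. The set $U\cup\{v_j:j\in J\}$ is a clique in no colour. Therefore
$$t+c\le|U|+|J|\le(|I|+d+1)+(c-d)\le t+c.$$
It follows that $|I|=t-1$ and $|J|=c-d$.

By Lemma 3, $I$ is $j$-full for some $j$. All corners of $F_d$ then lie in one component $T$ of colour $j$. This is not the colour of any $T_i$, so $j\in J$, and $T$ contains every $t$-subset of $U$.

Take distinct $u,u'\in U\setminus I$, and a vertex $s\in I$ of largest $y_T$-weight. Since $y_T(I)\ge1$, we have $y_T(u')<\eta$ and $y_T(s)\ge1/(t-1)$. Hence
$$y_T(I-s+u+u')<1+2\eta-\tfrac1{t-1}<1.$$
This contradicts the definition of a cover and proves the claim.

Now apply Lemma 4. By the claim, the labels on the resulting flag are distinct components $T_0,\dots,T_d$. They all contain $F_0$, so $d+1\le c$. Let $y=\sum z_iy_{T_i}$ be the convex combination minimised on $F_d$. Its value at $(t/m,\dots,t/m)\in Q$ is at most $1+\varepsilon$, so $y\le1+\varepsilon$ on $F_d$.

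Choose a corner $S_i$ of $F_i$ with $y_{T_i}(S_i)\ge1+\eta$. It lies in $T_l$ for every $l\ge i$, so
$$1+\varepsilon\ge y(S_i)\ge1+\eta z_i-\sum_{l<i}z_l .$$
Consequently $\varepsilon+\sum_{l\le i}z_l\le(1+1/\eta)(\varepsilon+\sum_{l<i}z_l)$. Iterating gives $1+\varepsilon\le\varepsilon(1+1/\eta)^c=1$, a contradiction.

**Step 2. The covers at $S$ are almost determined.**

Fix $S$ as in Step 1. It is critical: if $S\notin G_j$ then $B_j(S)=V\setminus S$, and otherwise (1) applies. By Lemma 3, $S$ lies in a component of each colour $j$. We now denote this component by $T_j$ and its cover by $y_j$. Thus $1\le y_j(S)<1+\eta$. The sets $X_j=X\cap B_j(S)$ are pairwise disjoint.

Using Lemma 3(a), partition $S$ into sets $Y_1,\dots,Y_c$ so that $S-s$ is $j$-full for $s\in Y_j$. Put $a_j=|Y_j|$. For $s\in Y_j$ we have $y_j(S-s)\ge1$, and hence $y_j(s)<\eta$. In particular $a_j<t$, so $a$ is a profile.

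Put $g_j=1/(t-a_j)$ and $M_j=\max_{s\in S}y_j(s)$. Then $M_j\ge g_j-O(\eta)$. If $x\in X\setminus(S\cup X_j)$, then replacing a heaviest vertex of $S$ by $x$ gives an edge of $T_j$. So $y_j(x)>M_j-\eta$, and
$$(m-t-|X_j|)(M_j-\eta)\le y_j(X)\le(1+\varepsilon)m/t. \tag{2}$$
This gives $|X_j|\ge(a_j/t-O(\eta))m$. Since the $X_j$ are disjoint and $\sum a_j=t$, in fact $|X_j|=(a_j/t+O(\eta))m$.

Substituting back into (2) gives $M_j=g_j+O(\eta)$. It also shows that the nonnegative function $y_j-(M_j-\eta)\mathbf 1_{X\setminus(S\cup X_j)}$ has total weight $O(\eta m)$. Call a vertex *exceptional* if one of these $c$ functions exceeds $\sqrt\eta$ there. There are $O(\sqrt\eta\,m)$ exceptional vertices.

The $t-a_j$ values of $y_j$ on $S\setminus Y_j$ are at most $M_j$ and sum to at least $1-t\eta$. So each is $g_j+O(\eta)$. Let $X_i'$ consist of $Y_i$ and the non-exceptional vertices of $X_i$. For $x\in X_i'$ we have shown that
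$$y_i(x)=O(\sqrt\eta),\qquad y_j(x)=g_j+O(\sqrt\eta)\quad(j\ne i). \tag{3}$$

**Step 3. The structure spreads.**

Take types with respect to the sets $X_i'$. Let $S'$ be a set of type $a$ that lies in every $T_j$; the set $S$ is one example. By (3), $y_j(S')=1+O(\sqrt\eta)$ for all $j$. We draw three conclusions.

1. By (1), $S'$ is critical.
2. If $s\in S'\cap X_i'$, then $y_j(S'-s)<1$ for all $j\ne i$. So $S'-s$ is not $j$-full for these $j$, and by Lemma 3(a) it is $i$-full.
3. If $x\in X_i'\setminus S'$, then replacing a vertex of $S'\setminus X_i'$ by $x$ gives a set of $y_i$-weight less than $1$. This set is adjacent to $S'$ but is not in $T_i$, so it is not in $G_i$. Hence $x\in B_i(S')$.

For such $s,x\in X_i'$, the set $S'-s+x$ belongs to $G_i$ by conclusion 2. It belongs to $G_j$ for $j\ne i$ because $x\notin B_j(S')$, by conclusion 3 and Lemma 3(b). So it too lies in every $T_j$.

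Every set of type $a$ can be reached from $S$ by such exchanges. Conclusions 1–3 therefore hold for all of them. Thus every bad pair within $X$ contains an exceptional vertex, and there are $O(\sqrt\eta\,m^{t+1})$ such pairs. ∎

## 5. An absorbing lemma

Let $G$ be a $t$-graph on $V$, and let $\mathcal E\subseteq V^t$ be a set of ordered edges. Suppose some subsets of $V$ are declared *balanced*. We require that $\emptyset$ and the vertex sets of members of $\mathcal E$ are balanced, and that disjoint unions of balanced sets are balanced.

- A *connector* from $\mathbf e$ to $\mathbf f$ is a sequence $\mathbf q$ of at least $t$ vertices, with balanced vertex set, such that $\mathbf{eqf}$ is a path.
- An *absorber* for a set $W$ is a path $\mathbf q$ disjoint from $W$, with balanced vertex set and both ends in $\mathcal E$, that has an *extension*. This is a path on $V(\mathbf q)\cup W$ with the same ends, in which the vertices of $W$ are at least $2t$ positions apart.
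- A set of sequences is *$(\ell,\delta)$-large* if it contains at least $\delta n^h$ sequences of length $h$ for some $1\le h\le\ell$.
- A *box* is a tuple $(U_1,\dots,U_t)$ of disjoint sets of equal size. It is *$(\gamma,\rho)$-dense* if $|\mathcal E\cap\prod U_i'|\ge\rho n^t$ whenever $U_i'\subseteq U_i$ and $|U_i'|\ge\gamma|U_i|$ for all $i$.

**Lemma 6.** *Given $\ell$ and $0<\delta<1$, there is $\gamma>0$ such that, for every $\rho>0$ and sufficiently large $n$, the following conditions imply that $G$ is $\Delta$-Hamiltonian.*

**(H1)** *For all disjoint $\mathbf e,\mathbf f\in\mathcal E$, the set of connectors from $\mathbf e$ to $\mathbf f$ is $(\ell,\delta)$-large.*

**(H2)** *The complement of every balanced set can be partitioned into absorbable sets, meaning sets of size at most $t$ whose absorbers form an $(\ell,\delta)$-large set.*

**(H3)** *For every balanced $R$ with $|R|\le\delta n$, there are vertex-disjoint $(\gamma,\rho)$-dense boxes in $V\setminus R$ that cover all but $\gamma n$ of its vertices.*

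*Proof.* Put $\delta'=\delta\Delta^{-2\ell}/2$, $\alpha=\delta'/(5\ell^2)$ and $\gamma=\alpha^2/4$. Fix a partition of the edges into classes of size at most $\Delta$. Independently keep one uniformly random edge from each class. It suffices to find a tight Hamilton cycle of kept edges.

*What survives.* Fix $\mathbf e,\mathbf f$ as in (H1), or an absorbable set $W$. Consider the corresponding family of at least $\delta n^h$ sequences $\mathbf q$ of length $h$. The *required edges* of a connector are the windows of $\mathbf{eqf}$ that meet $\mathbf q$. The required edges of an absorber are its own windows and those of one fixed extension. Say that $\mathbf q$ *survives* if all its required edges are kept.

There are at most $2\ell$ required edges, and their intersections with $V(\mathbf q)$ are nonempty and pairwise distinct. For connectors this uses $h\ge t$, and for absorbers it uses the spacing of $W$. Thus, of any two required edges, one contains an entry of $\mathbf q$ that the other does not. If both edges lie in the same class, there are only $O(1)$ choices for that entry once the other entries are fixed.

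Hence all but $O(n^{h-1})$ of the sequences have their required edges in distinct classes. Each of these survives with probability at least $\Delta^{-2\ell}$. Each class affects $O(n^{h-1})$ sequences, and these numbers sum to $O(n^h)$. By McDiarmid's inequality, at least $\delta'n^h$ sequences survive with probability $1-e^{-\Omega(n)}$.

Similarly, if $|\mathcal E\cap\prod U_i'|\ge\rho n^t$, then at least $\rho n^t/(2\Delta)$ of these ordered edges are kept with probability $1-e^{-\Omega(n^t)}$. There are polynomially many events of the first kind and at most $2^{tn}$ of the second. Fix an outcome in which they all hold. From now on, use only surviving connectors and absorbers.

*Selection.* Suppose we have polynomially many $(\ell,\delta'/2)$-large families and a constant $0<\mu\le\alpha$. Then we can select pairwise disjoint members of their union, using at most $\mu n$ vertices and including at least $\alpha\mu n$ members of each family.

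To see this, repeat the following $\lfloor\mu n/\ell\rfloor$ times. Choose a uniform length in $[\ell]$ and a uniform sequence of that length. Retain it if it belongs to the union and avoids all sequences retained earlier. Whatever the history, each step retains a member of a given family with probability at least $(\delta'/2-\ell\mu)/\ell\ge\delta'/(4\ell)$. The assertion follows from Chernoff's bound.

*Construction.* Select absorbers with $\mu=\alpha$, so that each absorbable set has at least $\alpha^2n$ of them. Join them greedily by connectors into one path $\Pi$. At most $2\ell\alpha n$ vertices are ever used, and these meet at most $2\ell^2\alpha n^h\le\delta'n^h/2$ sequences of length $h$. So the joining is possible, and the connectors avoiding $\Pi$ still form $(\ell,\delta'/2)$-large families.

From these families select a reservoir with $\mu=\alpha^2/2$. It contains at least $\alpha^3n/2$ connectors for each disjoint pair in $\mathcal E$. The vertices of $\Pi$ and the reservoir form a balanced set $R$ with $|R|\le\delta n$.

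Take the boxes given by (H3), and put $L=\lceil2/\alpha^3\rceil$. While at least a $\gamma$-fraction of each side of a box is unused, the box inequality gives $L$ disjoint unused tuples in it whose mixtures are all kept members of $\mathcal E$. Their concatenation is a balanced path with ends in $\mathcal E$. Removing such paths repeatedly covers all but $2\gamma n$ vertices of $V\setminus R$.

Including $\Pi$, we have at most $n/(tL)+1\le\alpha^3n/2$ paths. Join them into a tight cycle using distinct reservoir connectors. The vertex set of this cycle is balanced and misses at most $(\alpha^2/2+2\gamma)n=\alpha^2n$ vertices. Partition these vertices using (H2). Assign to the parts distinct absorbers in $\Pi$, and replace each of these absorbers by its extension. The result is a tight Hamilton cycle of kept edges. ∎

## 6. The extremal case

**Lemma 7.** *There is $\xi>0$ such that, for large $n$, if $(G_j)$ is $\xi$-extremal then some $G_j$ is $\Delta$-Hamiltonian.*

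*Proof.* In this proof, $o(\cdot)$ and "almost all" refer to $\xi\to0$ and $n\to\infty$. Let $a$ and $(A_i)$ witness extremality, and put $I=\{i:a_i>0\}$. Then $|I|\ge2$. Write $\mathbf 1_i$ for the $i$-th unit vector.

For $i\in I$, let $A_i'$ be the set of vertices that lie in $B_i(S)$ for more than two thirds of the sets $S$ of type $a$. Almost all these $S$ are critical, so the $A_i'$ are disjoint by Lemma 3(b). There are few bad pairs, so $|A_i\setminus A_i'|=o(n)$. The sets $A_i$ with $i\in I$ cover all but $o(n)$ vertices, and hence $|A_i\triangle A_i'|=o(n)$.

By disjointness, some $j\in I$ satisfies $|A_j'|\le a_jn/t$. Put $G=G_j$, $A=A_j'$ and $b=a_j$. From now on, take types with respect to the sets $A_i'$. This changes the proportions under consideration by only $o(1)$. We have two facts.

**(E1)** Call a type of $t$-sets *allowed* if it is coordinatewise at most $a+\mathbf 1_i$ for some $i\in I\setminus\{j\}$. Almost all sets of an allowed type are edges of $G$.

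Indeed, a good pair $(S,v)$ with $v\in A_i$ has $v\notin B_j(S)$, by Lemma 3(b). So almost every set of type $a+\mathbf 1_i$ is a clique in $G$.

**(E2)** If $v\in A$, then $P+v\in G$ for at least a quarter of the sets $P$ of type $a-\mathbf 1_j$. If $v\notin A$, the same holds for type $a-\mathbf 1_i$, for every $i\in I$.

The first statement holds because almost all such $P$ are $j$-full. The second holds because $S+v$ is a clique in $G$ for a proportion at least $1/3-o(1)$ of the sets $S$ of type $a$.

*Setting up Lemma 6.* Call a set balanced if its type is $qa$ for an integer $q\ge0$. Define a binary word $\chi=\chi_1\cdots\chi_t$ by
$$\chi_s=\lfloor sb/t\rfloor-\lfloor(s-1)b/t\rfloor .$$
It has $b$ ones. Fix a word $\tau$ of length $t-b$ containing each $i\in I\setminus\{j\}$ exactly $a_i$ times. Obtain $\sigma$ from $\chi$ by replacing the ones by $j$ and the zeros by the letters of $\tau$, in order.

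A vertex sequence has *pattern* $\omega$ if its $s$-th term lies in $A'_{\omega_s}$ for every $s$. Let $\mathcal E$ consist of the tuples $\mathbf e$ of pattern $\sigma$ for which both $\mathbf{eq}$ and $\mathbf{qe}$ are paths for at least two thirds of the tuples $\mathbf q$ of pattern $\sigma$. By (E1), almost all tuples of pattern $\sigma$ lie in $\mathcal E$.

We apply Lemma 6 with
$$\ell=6t^2,\qquad\delta=\tfrac12\,4^{-t2^{t-1}}(2t)^{-6t^2}.$$
The resulting $\gamma$ does not depend on $\xi$.

For (H1), any two disjoint members of $\mathcal E$ have at least $\frac13(n/2t)^t$ connectors of pattern $\sigma$.

For (H3), let $R$ have type $qa$ and size at most $\delta n$. Then $|A_i'\setminus R|=a_i(n/t-q)+o(n)$. So a single box with $U_s\subseteq A'_{\sigma_s}$ covers all but $o(n)$ vertices of $V\setminus R$. It is $(\gamma,\rho)$-dense for $\rho=\frac12(\gamma/2t)^t$.

*Verifying (H2).* The complement $Y$ of a balanced set satisfies $|Y\cap A|\le b|Y|/t$. Write $|Y\cap A|=qb+b'$ with $0\le b'<b$. Then $|Y|\ge qt+\lceil tb'/b\rceil$. Hence $Y$ can be partitioned into sets $W$ satisfying
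$$1\le w:=|W|\le t,\qquad|W\cap A|=\lfloor bw/t\rfloor .$$
Namely, use $q$ sets of size $t$, one set of size $\lceil tb'/b\rceil$ if $b'>0$, and singletons outside $A$. We show that every such $W$ is absorbable.

Put $z=|W\setminus A|$ and fix $i\in I\setminus\{j\}$. Form a word $\omega$ from the binary word
$$\chi^{4t}\,\chi_1\cdots\chi_w\,\chi^{2t}$$
by replacing the ones by $j$ and the zeros by the letters of $\tau^{4t}(i\tau)^z\tau^{2t-z}$, in order. Then $\omega$ begins with $\sigma^{4t}$ and ends with $\sigma$. Its letters are those of $\sigma^{6t}$, together with $|W\cap A|$ further letters $j$ and $z$ further letters $i$.

We check that every window of $\omega$ has an allowed type. A binary window that does not cross the start of the final $\chi^{2t}$ has $b$ ones. Suppose a window crosses that point and has $x$ letters before it. Those letters include $\lfloor xb/t\rfloor$ or $\lceil xb/t\rceil$ ones, and the rest include $\lfloor(t-x)b/t\rfloor=b-\lceil xb/t\rceil$ ones. So every window of $\omega$ has $b$ or $b-1$ letters $j$.

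Its other letters are at most $t-b+1$ consecutive letters of $\tau^{4t}(i\tau)^z\tau^{2t-z}$. Any $t-b+1$ consecutive letters of this word include at most one inserted $i$, so they consist of the letters of $\tau$ and one more letter. The type is therefore allowed.

Place the vertices of $W$ in $\omega$, one in each of the blocks numbered $3,6,\dots,3w$ of the initial $\sigma^{4t}$. Use a position with letter $j$ for a vertex of $A$, and a position with letter $i$ otherwise. These positions are more than $2t$ apart. Fix a letter-preserving bijection from the positions of $\sigma^{6t}$ to the remaining positions of $\omega$ that matches the first $t$ positions in order, and likewise the last $t$.

Choose $\mathbf q$ uniformly among the sequences of pattern $\sigma^{6t}$. The bijection turns it into a sequence $\mathbf q'$ on $V(\mathbf q)\cup W$ with the same ends. With probability $1-o(1)$, the entries of $\mathbf q$ are distinct and avoid $W$, and its ends lie in $\mathcal E$. By (E1), with probability $1-o(1)$ all windows of $\mathbf q$, and all windows of $\mathbf q'$ avoiding $W$, are edges.

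For $v\in W$, the $(t-1)$-tuples immediately before and after $v$ have the same pattern. Every window through $v$ consists of $v$ and a mixture of these two tuples. By (E2) and the box inequality, all these windows are edges with probability at least $4^{-2^{t-1}}$. These events are independent for distinct $v$.

So $\mathbf q$ is an absorber with probability at least $4^{-t2^{t-1}}-o(1)$. There are at least $(n/2t)^{6t^2}$ sequences of pattern $\sigma^{6t}$, and (H2) follows. ∎

## 7. Connected families have small covers

In this section and the next, all sets are declared balanced. Given a set $\mathcal E$ of ordered edges and $i\in[t]$, let $\mathcal E_i$ consist of the $(t-1)$-tuples $\mathbf p$ such that inserting *any* vertex $v\notin\mathbf p$ in position $i$ gives a member of $\mathcal E$.

**Lemma 8.** *Fix $\ell$ and $\delta,\varepsilon,\zeta>0$, and let $n$ be large. Suppose $G_j$ is not $\Delta$-Hamiltonian, and $\mathcal E$ is a set of its ordered edges satisfying (H1). Then there is $y:V\to[0,1]$ with $y(V)\le(1+\varepsilon)n/t$ that gives weight at least $1$ to all but $\zeta n^t$ members of $\mathcal E$, and to all but $\zeta n^{t-1}$ members of each $\mathcal E_i$.*

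*Proof.* If $|\mathcal E_i|\le\zeta n^{t-1}$ for all $i$, take $y\equiv1/t$. So suppose some $\mathcal E_i$ is larger.

By the box inequality, a proportion at least $\zeta^{4^{t-1}}$ of the sequences $\mathbf p^1\mathbf p^2\mathbf p^3\mathbf p^4$ of four $(t-1)$-tuples have all their mixtures in $\mathcal E_i$. Any $t-1$ consecutive terms of such a sequence form a $j$-full set. Insert arbitrary vertices in position $i$ of $\mathbf p^1$ and of $\mathbf p^4$.

If the resulting entries are distinct and avoid a given vertex $v$, we obtain an absorber for $\{v\}$. The extension inserts $v$ between $\mathbf p^2$ and $\mathbf p^3$. Every window of either sequence contains at most one inserted vertex, so it contains a $j$-full set and is an edge.

Thus (H1) and (H2) hold with some constants $\ell_1$ and $\delta_1\le\varepsilon/(2t)$. Let $\gamma$ be given by Lemma 6 for these constants. Apply weak regularity to $\mathcal E,\mathcal E_1,\dots,\mathcal E_t$, with $\kappa$ sufficiently small in terms of $\gamma,\varepsilon,\zeta$.

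Define a hypergraph $H$ on the $k$ clusters. Its edges are the sets of $t$ or $t-1$ clusters that, in some order, are $\kappa$-regular with density at least $\zeta/2$ for one of these relations.

Suppose $H$ has a fractional vertex cover of total weight at most $(1+\varepsilon)k/t$. We may take its values in $[0,1]$. Give each vertex the weight of its cluster, and give vertices outside the clusters weight $0$. In a relation of arity $h$, at most $(\zeta/2+O(\kappa))n^h\le\zeta n^h$ tuples have weight less than $1$, as required.

Otherwise, by linear programming duality, $H$ has a fractional matching of weight greater than $(1+\varepsilon)k/t$. A basic optimal solution has at most $k$ nonzero weights. Splitting the clusters accordingly gives at most $k$ vertex-disjoint *pieces*. Each piece consists of equal-sized subsets of the clusters of an edge of $H$; call their common size its *width*. The widths sum to at least $(1+\varepsilon/2)n/t$.

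Let $|R|\le\delta_1n$. Delete $R$ and equalise the sides of each piece. The total width falls by at most $|R|$, so it remains at least $n/t$. Shrink the pieces until the total width is exactly $\lfloor(n-|R|)/t\rfloor$.

There are now enough unused vertices in $V\setminus R$ to give every piece with $t-1$ sides a further side of the same width. If the piece comes from $\mathcal E_i$, put this side in position $i$. The resulting boxes cover all but fewer than $t$ vertices of $V\setminus R$.

Discard the boxes of width less than $\gamma n/(2tk)$, losing at most $\gamma n/2$ vertices. In a remaining box, a $\gamma$-fraction of a side has at least $\gamma^2n/(2tk)\ge\kappa n/k$ vertices. By regularity and the definition of $\mathcal E_i$, the box is $(\gamma,\rho)$-dense for $\rho=\frac\zeta4\big(\gamma^2/(2tK)\big)^t$.

So (H3) holds too, and Lemma 6 contradicts the assumption on $G_j$. ∎

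We obtain families satisfying (H1) from a standard decomposition along sparse cuts.

**Lemma 9.** *For every $0<\beta<1$ there are $h_0$ and $\delta_0>0$ with the following property. Every graph on $N$ vertices, with loops allowed, has a vertex partition into at most $4/\beta$ parts and a set $Z$ of at most $\beta N$ vertices such that:*

*(a) each vertex outside $Z$ has at most $\beta N/4$ neighbours outside its own part;*

*(b) if $u$ and $v$ each have at least $\beta N/2$ neighbours in a part $C$, then for some $1\le h\le h_0$ there are at least $\delta_0N^h$ walks from $u$ to $v$ with $h$ inner vertices.*

*Proof.* Put $\theta=\beta^3/32$ and start with a single part. Whenever possible, split a part into two sets, each of size at least $\beta N/4$, with fewer than $\theta N^2$ edges between them. This ends with at most $4/\beta$ parts and at most $\beta^2N^2/8$ edges between parts. Statement (a) follows.

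For (b), let $R_0$ be the neighbourhood of $u$ in $C$. Obtain $R_{i+1}$ from $R_i$ by adding all vertices of $C$ with at least $\theta N/2$ neighbours in $R_i$. If $|C\setminus R_i|\ge\beta N/4$, then at least $\theta N^2$ edges join $R_i$ to $C\setminus R_i$, so at least $\theta N/2$ vertices are added. Thus, for $i_0=\lceil2/\theta\rceil$, we have $|C\setminus R_{i_0}|<\beta N/4$. In particular, $v$ has at least $\beta N/4$ neighbours in $R_{i_0}$.

Give a walk with $h$ inner vertices weight $N^{-h}$. By induction, for each $x\in R_i$, the walks from $u$ to $x$ with at most $i$ inner vertices have total weight at least $(\theta/2)^i$. So the walks from $u$ to $v$ with between $1$ and $i_0+1$ inner vertices have total weight at least $(\beta/4)(\theta/2)^{i_0}$. This gives (b). ∎

## 8. Proof of Theorem 2

Suppose no $G_j$ is $\Delta$-Hamiltonian. Take $\xi$ from Lemma 7, and take $\varepsilon$ from Proposition 5 applied with $\xi/2$. Then choose, in this order, $m$ sufficiently large, $\beta$ sufficiently small, $\zeta$ sufficiently small and $n$ sufficiently large.

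**Weight functions on $V$.** Put $N=n^t$. For each colour $j$, let $\Gamma_j$ be the graph on $V^t$ in which two tuples are joined if all their mixtures are ordered edges of $G_j$. Apply Lemma 9 to obtain a partition and a set $Z_j$. For each part $C$ of $\Gamma_j$, let $\mathcal E^C$ be the set of tuples with at least $\beta N/2$ neighbours in $C$. These tuples are ordered edges of $G_j$.

Concatenating the tuples along a walk in $\Gamma_j$ gives a sequence whose windows are edges of $G_j$. Between two given disjoint tuples, only $O(N^h/n)$ walks with $h$ inner tuples repeat a vertex of $V$. By Lemma 9(b), $\mathcal E^C$ therefore satisfies (H1), with constants depending only on $\beta$. Lemma 8, applied with $\varepsilon/2$ and $\zeta$, gives a function $y_C$ with $y_C(V)\le(1+\varepsilon/2)n/t$.

**A random sample.** Let $D_{j,i}$ be the set of ordered edges of $G_j$ that become $j$-full when their $i$-th entry is deleted. Choose $m$ independent uniform vertices, and let $X$ be the set they form. We show that, with positive probability, the following hold for all colours.

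- **(S1)** $|X|=m$. No tuple of distinct vertices of $X$ lies in some $Z_j$, or is one of the exceptions in Lemma 8 for some $y_C$.
- **(S2)** Any two ordered edges of $G_j[X]$ that differ in exactly one position have at least $\beta N$ common neighbours in $\Gamma_j$.
- **(S3)** For each $\mathbf e\in D_{j,i}\cap X^t$, there are at least $\beta N$ tuples $\mathbf f$ such that all mixtures of $\mathbf e$ and $\mathbf f$ lie in $D_{j,i}$.
- **(S4)** $y_C(X)\le(1+\varepsilon)m/t$ for every part $C$ containing a tuple of distinct vertices of $X$.
- **(S5)** Let $S\subseteq X$ be critical, let $a$ be a profile, and put $A_i=B_i(S)$. Then $|A_i\cap X|/m$ is within $\xi/2$ of $|A_i|/n$ for each $i$. The number of bad pairs within $X$, divided by $m^{t+1}$, is within $\xi/2$ of the total number divided by $n^{t+1}$.

Property (S1) fails with probability $O(m^2/n+m^t\beta+m^t\zeta/\beta)$.

For (S2), fix a colour and a position $i$. Let $D\subseteq V^{t+1}$ consist of the tuples $(\mathbf e,v)$ for which $\mathbf e$, and $\mathbf e$ with its $i$-th entry replaced by $v$, are ordered edges with fewer than $\beta N$ common neighbours. Suppose $D$ has density $p>0$. By the box inequality, some $(\mathbf e,v)\in D$ has at least $p^{2^{t+1}}n^{t+1}$ partners $(\mathbf f,v')$ such that all mixtures lie in $D$. Each such $\mathbf f$ is a common neighbour of the two ordered edges. Hence $p^{2^{t+1}}<\beta$.

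In the same way, the tuples of $D_{j,i}$ lacking the property in (S3) have density $p$ with $p^{2^t}<\beta$. So (S2) or (S3) fails with probability $O(m^{t+1}\beta^{1/2^{t+1}})$.

For (S4) and (S5), condition on $t$ of the sampled vertices, in a given order. These determine the part $C$ in each colour, and the sets $A_i$. The other $m-t$ vertices remain independent and uniform. The normalised sample quantities have expectations within $O(1/m)$ of their global values, and changing one vertex changes them by $O(1/m)$. McDiarmid's inequality and a union bound give failure probability $O(m^t)e^{-\Omega(m)}$, with constants depending only on $\varepsilon,\xi,c,t$.

By the choice of constants, these failure probabilities sum to less than $1$. Fix $X$ satisfying (S1)–(S5).

**Every component on $X$ has a small cover.** Let $T$ be a component of colour $j$ on $X$. If $T$ has a single edge, the indicator function of that edge is a cover of weight $t\le m/t$. So assume $T$ has at least two edges.

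Consider two ordered edges of $G_j[X]$ that differ in exactly one position. By (S1) and Lemma 9(a), each has at most $\beta N/4$ neighbours outside its own part. By (S2), they therefore lie in the same part $C$, and both belong to $\mathcal E^C$. Moving through $T$ by single-vertex replacements, we find one part $C$ such that every edge of $T$ has an ordering in $C\cap\mathcal E^C$. By (S1), $y_C(S)\ge1$ for all $S\in T$.

Now let $P$ be a $j$-full set contained in an edge of $T$. Take an ordering $\mathbf e\in C$ of that edge, and let $i$ be the position of the vertex outside $P$. At least $3\beta N/4$ of the tuples $\mathbf f$ given by (S3) lie in $C$.

For any $v\in V\setminus P$, replace the $i$-th entry of $\mathbf e$ by $v$. The new tuple is joined in $\Gamma_j$ to each of these $\mathbf f$ that does not contain $v$, because every mixture is $j$-full outside position $i$. So it has at least $3\beta N/4-tN/n\ge\beta N/2$ neighbours in $C$. Thus an ordering of $P$ lies in $(\mathcal E^C)_i$, and (S1) gives $y_C(P)\ge1$.

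The restriction of $y_C$ to $X$ is therefore a cover of $T$. By (S4), its weight is at most $(1+\varepsilon)m/t$.

**Conclusion.** Proposition 5 applies to $X$. Together with (S5), it shows that $(G_j)$ is $\xi$-extremal. By Lemma 7, some $G_j$ is $\Delta$-Hamiltonian, a contradiction. This proves Theorem 2, and hence Theorem 1. ∎

## References

1. S. Bustamante, J. Corsten and N. Frankl, Partitioning infinite hypergraphs into few monochromatic Berge-paths, arXiv:1905.05100.
2. F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, *Random Structures Algorithms* 2 (1991).
3. P. Dorbec, S. Gravier and G. N. Sárközy, Monochromatic Hamiltonian $t$-tight Berge-cycles in hypergraphs, *J. Graph Theory* 59 (2008), 34–44.
4. R. M. Freund, Combinatorial analogs of Brouwer's fixed-point theorem on a bounded polyhedron, *J. Combin. Theory Ser. B* 47 (1989).
5. A. Gyárfás, J. Lehel, G. N. Sárközy and R. H. Schelp, Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs, *J. Combin. Theory Ser. B* 98 (2008), 342–358.
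6. A. Gyárfás, G. N. Sárközy and E. Szemerédi, Monochromatic Hamiltonian 3-tight Berge cycles in 2-colored 4-uniform hypergraphs, *J. Graph Theory* 63 (2010).
7. A. Gyárfás, G. N. Sárközy and E. Szemerédi, Monochromatic matchings in the shadow graph of almost complete hypergraphs, *Ann. Comb.* 14 (2010).
8. G. van der Laan, D. Talman and Z. Yang, Existence of balanced simplices on polytopes, *J. Combin. Theory Ser. A* 96 (2001).
9. R. Lang, Tiling dense hypergraphs, arXiv preprint, 2023.
10. A. Lo and V. Pfenninger, Almost partitioning every 2-edge-coloured complete $k$-graph into $k$ monochromatic tight cycles, 2024.
11. T. Łuczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, *J. Combin. Theory Ser. B* 75 (1999).
12. L. Maherani and G. R. Omidi, Monochromatic Hamiltonian Berge-cycles in colored hypergraphs, arXiv:1403.2894.
13. G. R. Omidi, A proof for a conjecture of Gyárfás, Lehel, Sárközy and Schelp on Berge-cycles, arXiv:1404.3385.
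14. V. Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture, arXiv preprint, 2024.
15. V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006).
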